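\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\bl}{\mathbf{l}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ul}{\mathrm{ul}}

\title[Rough nonlinearities in modulation spaces]{Schr\"odinger equations with rough nonlinearities in modulation spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The wellposedness theory of nonlinear Schr\"odinger equations in the modulation algebras $M^{p,1}(\R^d)$ assumes a real-analytic nonlinearity. We decide whether this assumption is necessary in all cases except $d=3$, $p<\infty$. In the Sj\"ostrand class $M^{\infty,1}$ in any dimension, and in every $M^{p,1}$ when $d\geq4$, the equation is locally wellposed if and only if the nonlinearity is real-analytic. Otherwise some data have no solution on any time interval.

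For $d\leq2$ and $p<\infty$, every sufficiently smooth gauge invariant nonlinearity gives a locally wellposed problem, also in the presence of rough potentials, although it need not map the space into itself. In the Feichtinger algebra $M^1$ this covers $|u|^\alpha u$ for all $\alpha>d/2$.
\end{abstract}

\maketitle

\section{Introduction}

The modulation spaces $M^{p,1}(\R^d)$, $1\leq p\leq\infty$, are Banach algebras of bounded functions on which the group $e^{it\Delta}$ acts continuously \cite{BGOR,WZG}. The smallest is the Feichtinger algebra $M^1$ and the largest is the Sj\"ostrand class $M^{\infty,1}$. These two properties imply that the problem
\begin{equation}\label{nls}
i\partial_tu+\Delta u=F(u),\qquad u(0)=u_0,
\end{equation}
is locally wellposed in $M^{p,1}$ when $F$ is an everywhere convergent power series in $u,\bar u$ with $F(0)=0$ \cite{BO,WZG}. Cordero, Nicola and Rodino \cite{CNR} showed that the linear part may be made very rough. For example, in $M^1$ one may add a potential whose Hessian is only in $M^{\infty,1}$. Their nonlinear theorem still requires $F$ to be analytic. The recent global results in $M^{\infty,1}(\R)$, such as \cite{Klaus}, concern the cubic equation.

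This leaves out the standard nonlinearity $|u|^\alpha u$ unless $\alpha$ is an even integer. Ruzhansky, Sugimoto and Wang \cite{RSW} asked whether the estimate $\||u|^\alpha u\|_{M^{p,1}}\lesssim\|u\|_{M^{p,1}}^{\alpha+1}$, which is needed for the iteration, holds for other $\alpha$. Bhimani and Ratnakumar \cite{BR} proved that it does not: only real-analytic functions operate on $M^{p,1}$; see also \cite{KS}. This is the analogue of the theorem of Helson, Kahane, Katznelson and Rudin \cite{HKKR} for the Wiener algebra. Non-analytic nonlinearities have therefore been treated in other modulation spaces, either with additional derivatives \cite{KST,STW} or with second index larger than one \cite{BDS}.

The theorem of \cite{BR} rules out a method of proof. It does not say whether \eqref{nls} is wellposed, because the equation involves $F(u)$ only through a time integral. As far as we know, that question has remained open. The answer turns out to depend on the dimension. We first state it in simplified form.

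\begin{theorem}\label{thmA}
Let $F:\C\to\C$ be locally Lipschitz, with $F(0)=0$. Suppose that $p=\infty$ and $d\geq1$, or that $1\leq p\leq\infty$ and $d\geq4$. Then \eqref{nls} is locally wellposed in $M^{p,1}(\R^d)$ if and only if $F$ is real-analytic on $\C=\R^2$.
\end{theorem}

In low dimension, dispersion removes the obstruction.

\begin{theorem}\label{thmB}
Let $d\leq2$ and $1\leq p<\infty$. Then \eqref{nls} is locally wellposed in $M^{p,1}(\R^d)$ for every $F(u)=f(|u|^2)u$ with $f\in C^\infty(\R)$. For $F(u)=\pm|u|^\alpha u$ it is locally wellposed in $M^1$ if $\alpha>d/2$, and in $M^{p,1}$ if $\alpha\geq2p$.
\end{theorem}

The full statements are in Section 2. There Theorem \ref{thmB} is extended to the rough potentials of \cite{CNR}, and the illposedness in Theorem \ref{thmA} takes the form of nonexistence. We also show that the lower bound on $\alpha$ has to grow linearly with $p$. All the results are local in time. We do not decide whether analyticity is necessary when $d=3$ and $p<\infty$.

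The role of the dimension can be seen from a collision of wave packets of unit size and relative speed $N$. During the collision, a smooth non-analytic $F$ can spread $F(u)$ over $N^d$ frequency cubes, at a cost of $N^{d/2}$ in norm. The collision lasts a time $N^{-1}$, which pays for this cost when $d\leq2$. To use this we combine the parametrix of \cite{CNR} with a quadratic interaction functional, an idea that goes back to Glimm \cite{Glimm}. In the other direction, only the part of $F(u)$ near the characteristic paraboloid is radiated. We build collisions which radiate a wave of norm almost $N^{(d-3)/2}$, and this is large when $d\geq4$. In $M^{\infty,1}$ each output frequency can be produced at its own location without increasing the norm of the datum, and this works in every dimension.

Section 2 fixes the notation and states the results. Section 3 contains four preliminary lemmas. Section 4 proves the interaction estimate and constructs the resonant frequencies. The main theorems are proved in Section 5, and Section 6 treats power nonlinearities for large $p$.

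\section{Notation and statement of the results}

\subsection{Modulation spaces}
Fix a function $0\leq g\in C_c^\infty(\R^d)$, supported in the unit ball, with $\|g\|_2=(2\pi)^{-d/2}$. For $z=(x,\xi)\in\R^{2d}$ put
\[
\pi(z)g(y)=e^{i\xi\cdot(y-x)}g(y-x),\qquad \cV f(z)=\langle f,\pi(z)g\rangle .
\]
The norm of $M^{p,q}$ is the norm of $\cV f$ in $L^{p,q}=L^q_\xi L^p_x$. We write $M^p=M^{p,p}$, so that $M^2=L^2$. We also use the Wiener algebra norm and the uniformly local norms
\[
\|f\|_A=(2\pi)^{-d}\|\hat f\|_1,\qquad \|f\|_{q,\ul}=\sup_x\|f\|_{L^q(B(x,1))},
\]
where $\hat f(\xi)=\int e^{-ix\cdot\xi}f(x)\,dx$. The following facts are standard \cite{BGOR,Gro,RSW}.
\begin{itemize}
\item[(M1)] The spaces $M^{p,q}$ increase with $p$ and $q$. Their norms are invariant under $\pi(z)$ and under conjugation, and $\|fh\|_{M^{p,q}}\lesssim\|f\|_{M^{\infty,1}}\|h\|_{M^{p,q}}$. Moreover $W^{d+1,p}\subset M^{p,1}\subset L^p\cap C_b$, and $C_b^\infty$ is dense in $M^{\infty,1}$.
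\item[(M2)] $\|f\|_{M^1}=(2\pi)^d\int\|fg(\cdot-y)\|_A\,dy$. In particular $\|f\|_{M^1}\lesssim\|f\|_A$ if $f$ is supported in a ball of radius one.
\item[(M3)] $e^{it\Delta}$ is a strongly continuous group on $M^{p,1}$, $1\leq p\leq\infty$.
\item[(M4)] If $\phi\in\mathcal S(\R^d)$ and $\Sigma\subset\R^d$ is $1$-separated, then
\[
\sum_{\xi\in\Sigma}\sup_x|\langle f,\pi(x,\xi)\phi\rangle|\leq C_\phi\|f\|_{M^{\infty,1}}.
\]
\end{itemize}
The last fact follows from the pointwise inequality for a change of window \cite[Lemma 11.3.3]{Gro}.

\subsection{Rough potentials}
Let $\cL=i\partial_t+\Delta-V(t,x)$, where $V=V_0+V_1+V_2$ is defined on $[0,1]\times\R^d$ and satisfies the following hypothesis.
\begin{itemize}
\item[(V)] $V_1$ and $V_2$ are real. The functions $\partial_x^\beta V_j$, $|\beta|\leq j$, are continuous. For $|\beta|=j$ the function $\xi\mapsto\sup_{t,x}|\cV(\partial_x^\beta V_j(t))(x,\xi)|$ is integrable. If we work in $M^{p,1}$ with $p>1$, then $V_2=0$.
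\end{itemize}
Thus the derivatives of order $j$ of $V_j$ are narrowly continuous in $M^{\infty,1}$, in the terminology of \cite{CNR}. Let $z^t=(x^t,\xi^t)$ solve
\[
\dot x^t=2\xi^t,\qquad \dot\xi^t=-\nabla V_2(t,x^t),\qquad z^0=z .
\]
Composition with $z\mapsto z^t$ preserves the norm of $L^{p,1}$. For $p=1$ this is Liouville's theorem, and for $p>1$ we have $z^t=(x+2t\xi,\xi)$.

We use two results of \cite{CNR}, for $1\leq p<\infty$. By \cite[Theorem 1.1]{CNR}, the Cauchy problem for $\cL$ has a unique solution in $C([0,T];M^p)$, and its propagator is bounded on $M^p$. By \cite[Theorem 5.1 and Sections 5.3--5.4]{CNR}, there is a real phase $\psi$ such that the operators
\begin{equation}\label{param}
S(t,s)f=\int e^{i\psi(t,z)-i\psi(s,z)}\,\cV f(z^s)\,\pi(z^t)g\,dz,\qquad 0\leq s\leq t\leq1,
\end{equation}
satisfy $S(s,s)=\mathrm{Id}$ and $\cL S(t,s)=K(t,s)$, where $S(t,s)$ and $K(t,s)$ are strongly continuous and uniformly bounded on $M^{p,1}$.

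\subsection{Statement of the results}
A Cauchy problem is \emph{locally wellposed} in a space $X$ if every $u_0\in X$ has a neighborhood on which, for some $T>0$, there is a unique solution in $C([0,T];X)$ depending continuously on the datum.

For $\sigma=n+\vartheta$, with $n\geq0$ an integer and $0<\vartheta\leq1$, we denote by $C^\sigma$ the functions whose derivatives of order $n$ are locally H\"older continuous of exponent $\vartheta$. We call $F$ \emph{gauge invariant} if $F(e^{i\theta}\zeta)=e^{i\theta}F(\zeta)$ for all $\theta\in\R$.

\begin{theorem}\label{pos}
Let $d\leq2$, $1\leq p<\infty$, and assume {\rm(V)}. Let $F\in C^{1+\sigma}$ be gauge invariant, where
\[
\sigma>d/2\quad\text{if }p=1,\qquad \sigma\geq2p\quad\text{if }p>1 .
\]
Then the problem $\cL u=F(u)$, $u(0)=u_0$, is locally wellposed in $M^{p,1}(\R^d)$, and the solution map is locally Lipschitz.
\end{theorem}

Since $|\zeta|^\alpha\zeta\in C^{1+\alpha}$, this contains Theorem \ref{thmB}. For the negative results we use a weak notion of solution, for which uniqueness is not assumed.

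\begin{definition}
A \emph{Sj\"ostrand solution} of \eqref{nls} on $[0,T]$ is a weakly continuous map $u:[0,T]\to\mathcal S'(\R^d)$, bounded in $M^{\infty,1}$, which has $u(0)=u_0$ and solves the equation in the sense of distributions.
\end{definition}

Every solution in $C([0,T];M^{p,1})$ is of this kind.

\begin{theorem}\label{neg}
Let $F$ be locally Lipschitz with $F(0)=0$, and suppose that $F$ is not real-analytic in any neighborhood of $\zeta_0\in\C$. Then there is a datum $u_0$ for which \eqref{nls} has no Sj\"ostrand solution on any interval $[0,T]$, $T>0$. It can be chosen as follows.
\begin{itemize}
\item[(a)] For every $d\geq1$, $u_0-\zeta_0$ lies in the closure of $C_c^\infty$ in $M^{\infty,1}(\R^d)$.
\item[(b)] For $d\geq4$, $u_0$ has compact support and lies in $M^1(\R^d)$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{power}
Let $d\geq1$ and $F(u)=\pm|u|^\alpha u$, where $\alpha\geq1$ is not an even integer. If $p>2\alpha+2$, then \eqref{nls} is not locally wellposed in $M^{p,1}(\R^d)$.
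\end{theorem}

\section{Preliminary estimates}

The first lemma is a version of the fact that finitely differentiable functions operate on weighted Wiener algebras; compare \cite{Leblanc}.

\begin{lemma}\label{comp}
Let $d\leq2$, $\sigma>r\geq d/2$ and $\gamma=d/(2r)$. Let $R\in C^\sigma(\C)$ vanish at $0$ together with its derivatives of order less than $\sigma$. If $\|f\|_A\leq a\leq a_0$ and $\int|\xi|^\gamma|\hat f(\xi)|\,d\xi\leq Y$, then
\[
\|gR(f)\|_A\leq Ca^{\sigma-r}(a+Y)^r,
\]
where $C$ does not depend on $f$, $a$ or $Y$.
\end{lemma}

\begin{proof}
Multiply $a^{-\sigma}R(a\,\cdot)$ by a fixed cutoff equal to one on the unit disk. The resulting functions are bounded in $C^\sigma$ for $0<a\leq a_0$. So we may assume that $a=1$ and that $R$ has compact support, and also that $Y\geq1$.

The Littlewood--Paley decomposition and Bernstein's inequality give $R=\sum R_\tau$, $\tau=1,2,4,\dots$, with
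\[
\|\partial^\beta R_\tau\|_\infty\leq C\tau^{-\sigma}(2\tau)^{|\beta|}\qquad\text{for all }\beta .
\]
Fix $\tau$ and set $N=(\tau Y)^{1/\gamma}$. Write $f=f_1+f_2$, where $\hat f_1=\hat f\,1_{|\xi|\leq N}$. Since $\gamma\leq1$,
\[
\|f_2\|_A\leq\tau^{-1},\qquad \|\nabla^jf_1\|_\infty\leq N^j\tau^{-1}\quad(j=1,2).
\]
For $H=g\,(\partial^\beta R_\tau)(f_1)$, the Cauchy--Schwarz inequality and the chain rule give
\[
\|H\|_A\lesssim N^{d/2}\big(\|H\|_2+N^{-2}\|\Delta H\|_2\big)\lesssim N^{d/2}\tau^{-\sigma}(2\tau)^{|\beta|}.
\]
We expand $R_\tau(f_1+f_2)$ in powers of $\operatorname{Re}f_2$ and $\operatorname{Im}f_2$, and use that $A$ is a Banach algebra. This yields $\|gR_\tau(f)\|_A\lesssim N^{d/2}\tau^{-\sigma}=Y^r\tau^{r-\sigma}$, which is summable in $\tau$.
\end{proof}

The next lemma says that two trajectories meet only briefly. Estimates of this type go back to Yajima \cite{Yajima}.

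\begin{lemma}\label{trans}
There is $T_0\in(0,1]$ such that, for any two trajectories $z_1^t$ and $z_2^t$,
\[
\int_0^{T_0}|\xi_1^t-\xi_2^t|\,1_{\{|x_1^t-x_2^t|\leq4\}}\,dt\leq12 .
\]
\end{lemma}

\begin{proof}
The differences $y=x_1^t-x_2^t$ and $\eta=\xi_1^t-\xi_2^t$ satisfy $\dot y=2\eta$ and $|\dot\eta|\leq C|y|$. The claim is clear unless $|y(t_0)|\leq4<|\eta(t_0)|$ for some $t_0\in[0,T_0]$. In that case Gronwall's inequality gives $|y|+|\eta|\lesssim|\eta(t_0)|$ on $[0,1]$. Hence $|\eta-\eta(t_0)|\leq|\eta(t_0)|/2$ on $[0,T_0]$, if $T_0$ is small in terms of $C$. The component of $y$ along $\eta(t_0)$ then increases with speed at least $|\eta(t_0)|$. So $|y|\leq4$ for a time at most $8/|\eta(t_0)|$.
\end{proof}

We now turn non-analyticity into a lower bound for one Fourier coefficient. Let $w_1,w_2,\dots$ be independent copies of a bounded, rotation invariant complex random variable $w$ with
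\begin{equation}\label{moments}
\E|w|^2=1,\qquad \E|w|^4\leq2 .
\end{equation}
Set $\eps_0=50^{-2}$ and
\[
\Gamma_k(\zeta,\rho)=\E\Big[F\Big(\zeta+\rho\sum_{j=1}^{2k}w_j\Big)\,\bar w_1\cdots\bar w_k\,w_{k+1}\cdots w_{2k}\Big].
\]
It will matter that $\eps_0$ does not depend on the law of $w$.

\begin{lemma}\label{katz}
Let $F$ and $\zeta_0$ be as in Theorem \ref{neg}, and let $0<\delta\leq1$. For infinitely many $k$ there are $\zeta$ and $\rho$ with
\[
|\zeta-\zeta_0|\leq\delta,\qquad 0<\rho\leq\delta/k,\qquad |\Gamma_k(\zeta,\rho)|\geq\eps_0^k .
\]
\end{lemma}

\begin{proof}
Suppose that $|\Gamma_k|<\eps_0^k$ in this range of $\zeta,\rho$ for all large $k$. Only the values of $F$ in a fixed disk are involved, so we may assume that $F$ has compact support. As $F$ is Lipschitz and $\E w_1=0$, we also have $|\Gamma_k|\leq C\rho$. Hence $|\Gamma_k|\leq C50^{-k}\rho^{1/2}$ in the same range.

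Let $X=\operatorname{Re}w$ and $m(r)=\E[X\sin(rX)]=\E[|w|J_1(r|w|)]$, where $J_1$ is the Bessel function. By rotation invariance,
\[
\Gamma_k(\cdot,\rho)=(-1)^km(\rho|D|)^{2k}F .
\]
We have $|m(r)|\lesssim\min(r,r^{-1/2})$. By \eqref{moments}, $m(r)\geq r/2-r^3/8\geq1/5$ on $[1/2,1]$. Therefore $c_k=\int_0^\infty m(r)^{2k}\,dr/r$ is finite and $c_k\geq25^{-k}\log2$. Define
\[
F_k=F-\frac{(-1)^k}{c_k}\int_0^{\delta/k}\Gamma_k(\cdot,\rho)\,\frac{d\rho}{\rho}.
\]
Then $|F-F_k|\leq C2^{-k}$ on the disk $|\zeta-\zeta_0|\leq\delta$. On the other hand,
\[
|\hat F_k(\tau)|=\frac{|\hat F(\tau)|}{c_k}\int_{\delta|\tau|/k}^\infty m(r)^{2k}\,\frac{dr}{r}\leq C\min\big(1,(Ck/|\tau|)^k\big),\qquad\tau\in\R^2 .
\]
So the derivatives of $F_k$ of order $k-3$ are bounded by $(Ck)^k$. On a small square centered at $\zeta_0$ and independent of $k$, the function $F_k$ is then within $C2^{-k}$ of its Taylor polynomial $P_k$ of degree $k-4$.

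Thus $|F-P_k|\leq C2^{-k}$ on the square. By the Bernstein--Walsh inequality, $|P_{k+1}-P_k|\leq C(3/4)^k$ on a neighborhood of the square in $\C^2$. Hence $F$ is real-analytic near $\zeta_0$, a contradiction.
\end{proof}

The last lemma takes the place of a uniqueness theorem. Write $\mathcal Dh(t)=-i\int_0^te^{i(t-s)\Delta}h(s)\,ds$. For $|t|\leq1$,
\begin{equation}\label{packet}
|e^{it\Delta}\pi(x,\xi)g(y)|\lesssim(1+|y-x-2t\xi|)^{-d-1}.
\end{equation}
This bound and the Hausdorff--Young inequality give, respectively,
\begin{equation}\label{two}
\|\cV\mathcal Dh(t)\|_\infty\lesssim t\sup_{s\leq t}\|h(s)\|_{1,\ul},\qquad
\|v\|_{q,\ul}^q\lesssim\|\cV v\|_\infty\|v\|_{M^{\infty,1}}^{q-1},
\end{equation}
for $0\leq t\leq1$ and $2\leq q<\infty$.

\begin{lemma}\label{apriori}
Let $F$ be locally Lipschitz with $F(0)=0$. Let $u$ be a Sj\"ostrand solution on $[0,T]$, $T\leq1$, and put $v=u-e^{it\Delta}u_0$. Then $\|v(t)\|_{2,\ul}\leq C_ut^{1/2}$. If $u_0\in M^1$, then $\|v(t)\|_{2,\ul}\leq C_ut^{3/4}$.
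\end{lemma}

\begin{proof}
We have $v=\mathcal DF(u)$, the function $F(u)$ is bounded, and $v$ is bounded in $M^{\infty,1}$. So the first claim follows from \eqref{two}.

If $u_0\in M^1$, write $v=v_1+v_2$ with $v_1=\mathcal DF(e^{it\Delta}u_0)$. Then $\|v_1(t)\|_2\leq Ct$. By \eqref{two} and the first claim, $\|\cV v_2(t)\|_\infty\leq C_ut^{3/2}$. For fixed $x$, the number $X=\|\cV v(t)(x,\cdot)\|_2$ therefore satisfies
\[
X^2\leq\int|\cV v|\,(|\cV v_1|+|\cV v_2|)\,d\xi\leq CtX+C_ut^{3/2}.
\]
Hence $X\leq C_ut^{3/4}$, and Plancherel's theorem completes the proof.
\end{proof}

\section{Interactions of wave packets}

\subsection{The estimate in low dimension}
In this subsection we assume the hypotheses of Theorem \ref{pos}. For $T\leq T_0$ let $X_T=M^{p,1}\times L^1([0,T];M^{p,1})$, normed by the sum of the two norms. For $\bff=(f,h)\in X_T$ put
\[
u[\bff](t)=S(t,0)f-i\int_0^tS(t,s)h(s)\,ds .
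\]
This defines a bounded map $X_T\to C([0,T];M^{p,1})$. Let $G$ be one of the derivatives $F_\zeta$, $F_{\bar\zeta}$, and write
\begin{equation}\label{split}
G=P+R,
\end{equation}
where $P$ is the Taylor polynomial of $G$ at $0$ of degree less than $\sigma$. Gauge invariance gives $G(e^{i\theta}\zeta)=e^{in\theta}G(\zeta)$ with $n=0$ or $n=2$. The same identity then holds for $P$ and for $R$.

\begin{proposition}\label{inter}
Let $u_0\in M^{p,1}$ and $\kappa>0$. There is $\eps>0$ with the following property. If $T\leq\eps$ and $\|\bff-(\vartheta u_0,0)\|_{X_T}\leq\eps$ for some $\vartheta\in[0,1]$, then
\[
\|G(u[\bff])\,w\|_{L^1([0,T];M^{p,1})}\leq\kappa\|\bff'\|_{X_T}
\]
whenever $\bff'\in X_T$ and $w$ is $u[\bff']$ or its complex conjugate.
\end{proposition}

\begin{proof}
We take $\eps\leq T_0$, and constants may depend on $\|u_0\|_{M^{p,1}}$. Let $u=u[\bff]$. By (M1), the term $P(u)w$ contributes at most $CT\|\bff'\|$. It remains to estimate $R(u)w$. We shall use Lemma \ref{comp} with
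\[
r=d/2,\ \ \gamma=1\quad\text{if }p=1,\qquad r=p,\ \ \gamma=d/(2p)\quad\text{if }p>1 .
\]

\emph{Step 1: the interaction functional.} By \eqref{param}, $u(t)=\int C(t,z)\pi(z^t)g\,dz$, where
\[
|C(t,z)|\leq c(z):=|\cV f(z)|+\int_0^T|\cV h(s)(z^s)|\,ds,\qquad\|c\|_{L^{p,1}}\leq\|\bff\| .
\]
Let $E_{t,y}=\{z:|x^t-y|\leq2\}$. For $c_1,c_2\geq0$ define
\[
D[c_1,c_2](t,y)=\iint_{E_{t,y}\times E_{t,y}}|\xi_1^t-\xi_2^t|^\gamma c_1(z_1)c_2(z_2)\,dz_1dz_2 .
\]
Let $Z_T$ be $L^1([0,T];L^\infty)$ if $p=1$, and $L^p([0,T]\times\R^d)$ if $p>1$. We claim that
\begin{equation}\label{bil}
\|D[c_1,c_2]\|_{Z_{T_0}}\lesssim\|c_1\|_{L^{p,1}}\|c_2\|_{L^{p,1}} .
\end{equation}
For $p=1$ this follows from Lemma \ref{trans}. For $p>1$ the frequencies are constant. Fix $\xi_1,\xi_2$ and set $b_j(t,y)=\int_{|x+2t\xi_j-y|\leq2}c_j(x,\xi_j)\,dx$. By H\"older's inequality,
\begin{align*}
\int_0^{T_0}\!\!\int(b_1b_2)^p\,dy\,dt
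&\lesssim\iint c_1(x_1,\xi_1)^pc_2(x_2,\xi_2)^p\,\big|\{t\in[0,1]:|x_1^t-x_2^t|\leq4\}\big|\,dx_1dx_2\\
&\lesssim\min(1,|\xi_1-\xi_2|^{-1})\,\|c_1(\cdot,\xi_1)\|_p^p\,\|c_2(\cdot,\xi_2)\|_p^p .
\end{align*}
Since $p\gamma=d/2\leq1$, Minkowski's inequality in $\xi_1,\xi_2$ gives \eqref{bil}.

Now $c\leq c_0+c_1$, where $c_0=|\cV u_0|$ and $\|c_1\|_{L^{p,1}}\leq\eps$. So $D=D[c,c]$ satisfies
\begin{equation}\label{small}
\|D\|_{Z_T}\leq\|D[c_0,c_0]\|_{Z_\eps}+C\eps .
\end{equation}
The right side tends to zero with $\eps$, by dominated convergence.

\emph{Step 2: the local bound.} Put
\[
a(t,y)=\int_{E_{t,y}}c\,dz,\qquad Y(t,y,\eta)=\int_{E_{t,y}}|\xi^t-\eta|^\gamma c\,dz,\qquad Y_*=\inf_\eta Y .
\]
Then $\|a(t)\|_p+\|a(t)\|_\infty\lesssim1$ and $aY_*\leq D$. On $B(y,1)$ the function $u(t)$ agrees with $U=\int_{E_{t,y}}C(t,z)\pi(z^t)g\,dz$, and
\[
\|U\|_A\lesssim a,\qquad\int|\xi-\eta|^\gamma|\hat U(\xi)|\,d\xi\lesssim a+Y(t,y,\eta).
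\]
Multiplying $U$ by $e^{-i\eta\cdot x}$ multiplies $R(U)$ by a character, which does not change norms in $A$. We apply Lemma \ref{comp} to $e^{-i\eta\cdot x}U$ and take the infimum over $\eta$. This gives
\begin{equation}\label{local}
\|R(u(t))g(\cdot-y)\|_A\lesssim a^\sigma+a^{\sigma-r}Y_*^r .
\end{equation}

\emph{Step 3: conclusion.} If $p>1$, then $\sigma\geq2p$ and the right side of \eqref{local} is $O(a^p+D^p)$. By (M2), $\|R(u)\|_{L^1([0,T];M^1)}\lesssim T+\|D\|_{Z_T}^p$. The claim follows from (M1) and \eqref{small}.

If $p=1$, then $u[\bff']$ is a superposition of packets $\pi(z^t)g$ whose coefficients are dominated by a function of $z$ with integral at most $\|\bff'\|$. So it suffices to estimate $R(u)g(\cdot-x^t)$, uniformly in $z$. Let $\nu=\min(\sigma-r,r)>0$. By (M2) and \eqref{local},
\[
\|R(u(t))g(\cdot-x^t)\|_{M^1}\lesssim1+D(t,x^t)^\nu\,Y(t,x^t,\xi^t)^{r-\nu}.
\]
Lemma \ref{trans} gives $\int_0^TY(t,x^t,\xi^t)\,dt\lesssim1$. Since $r\leq1$, H\"older's inequality bounds the time integral of the right side by $T+C\|D\|_{Z_T}^\nu$. We conclude again by \eqref{small}.
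\end{proof}

\subsection{Resonant frequencies}
Now let $d\geq1$ be arbitrary. Consider signs $\varsigma_1,\dots,\varsigma_{2k}\in\{\pm1\}$ with sum zero, and frequencies $\xi_{j,l}\in\R^d$ for $1\leq j\leq2k$, $1\leq l\leq B$. For $\bl=(l_j)\in\{1,\dots,B\}^{2k}$ set
\[
\Xi_\bl=\sum_j\varsigma_j\xi_{j,l_j},\qquad\omega_\bl=\sum_j\varsigma_j|\xi_{j,l_j}|^2,\qquad\Omega_\bl=\omega_\bl-|\Xi_\bl|^2 .
\]
If the same vector $\eta$ is added to all the frequencies, then $\Xi_\bl$ is unchanged and $\Omega_\bl$ becomes $\Omega_\bl+2\eta\cdot\Xi_\bl$. The next lemma produces almost $N^d$ resonant outputs from $O(\log N)$ frequencies.

\begin{lemma}\label{freq}
For $0<\lambda\leq1/12$ there is an integer $B$ such that, for every $k\geq1$, one can find $N\geq1$, signs and frequencies as above, and a set $\Sigma\subset\{1,\dots,B\}^{2k}$, with the following properties.
\begin{itemize}
\item[(i)] $\eps_0^k\geq N^{-\lambda}$, $B^{2k}\leq N^{d+1}$, $|\xi_{j,l}|\lesssim N$ and $|\Xi_\bl|\leq2N$.
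\item[(ii)] The points $\Xi_\bl$, $\bl\in\Sigma$, are $1$-separated, and $N^{d-2\lambda}\lesssim\#\Sigma\lesssim N^d$.
\item[(iii)] For $\bl\in\Sigma$ there is $\eta_\bl\in\R^d$ with $|\eta_\bl|\leq1/4$ and $\Omega_\bl+2\eta_\bl\cdot\Xi_\bl=0$. In particular $|\Omega_\bl|\leq N$.
\end{itemize}
The implicit constants depend only on $d$ and $\lambda$.
\end{lemma}

\begin{proof}
Let $b=C_0B$ and $N=C_1b^{2k/(d+1)}$. Here $C_0$ is large in terms of $d$. Then $B$ is chosen so that $b^{2\lambda/(d+1)}\geq\max(C_0,\eps_0^{-1})$, and finally $C_1\geq1$ is large in terms of $b$. Thus $\eps_0^k\geq N^{-\lambda}$ and $N^{d+1-2\lambda}\lesssim B^{2k}\leq N^{d+1}$.

Give each $j$ a level $m\geq3$ and a type $\nu\in\{0,\dots,d\}$ by writing $j-1=(d+1)(m-3)+\nu$. Let $a_0=v_0=e_1$, and $a_\nu=0$, $v_\nu=e_\nu$ for $\nu\geq1$. Give the indices of type $0$ alternating signs, starting with $+$, so that these signs have sum $s_0\in\{0,1\}$. Choose the other signs so that the total sum is zero. To begin with, let
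\[
\xi_{j,l}=N(a_\nu+\varsigma_j\,l\,b^{-m}v_\nu).
\]
The point $P_\bl=(\Xi_\bl/N,\omega_\bl/N^2)\in\R^{d+1}$ is then
\[
P_\bl=s_0(e_1,1)+\sum_jl_jb^{-m}(v_\nu,2a_\nu\cdot v_\nu)+\sum_j\varsigma_jl_j^2b^{-2m}(0,1).
\]
Since $\sum_jl_jb^{-m}\leq1$, we have
\[
|\Xi_\bl|\leq2N,\qquad|\Omega_\bl|\leq8N^2,\qquad\Xi_\bl\cdot e_1\geq b^{-3}N .
\]
The $d+1$ vectors $(v_\nu,2a_\nu\cdot v_\nu)$ form a basis of $\R^{d+1}$. If $m$ is the first level at which $\bl$ and $\bl'$ differ, then, with constants depending only on $d$,
\begin{equation}\label{sep}
|P_\bl-P_{\bl'}|\geq cb^{-m}-CBb^{-m-1}-CB^2b^{-2m}\geq\frac c2b^{-m}\geq\frac{cC_1}{2b^3N}.
\end{equation}
In the last step we used $m\leq3+2k/(d+1)$.

For each $\bl$, the equation $\Omega_\bl+2\tau\,\Xi_\bl\cdot e_1=0$ has a root $\tau_\bl\in[-4b^3N,4b^3N]$. By the pigeonhole principle there is $\tau$ in this interval such that the set $\Sigma=\{\bl:|\tau_\bl-\tau|\leq1/4\}$ has at least $B^{2k}/(17b^3N)$ elements. For $\bl\in\Sigma$ we have
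\[
\big|\omega_\bl-|\Xi_\bl|^2+2\tau\,\Xi_\bl\cdot e_1\big|\leq N .
\]
If two distinct elements of $\Sigma$ had $|\Xi_\bl-\Xi_{\bl'}|\leq1$, it would follow that $|P_\bl-P_{\bl'}|\leq Cb^3/N$. This contradicts \eqref{sep} when $C_1$ is large. So the points $\Xi_\bl$, $\bl\in\Sigma$, are $1$-separated, and (ii) follows. Adding $\tau e_1$ to all the frequencies gives (iii), with $\eta_\bl=(\tau_\bl-\tau)e_1$.
\end{proof}

We next place each of these interactions at its own location.

\begin{proposition}\label{hump}
Let $F$ and $\zeta_0$ be as in Theorem \ref{neg}, $0<\lambda\leq1/12$ and $0<\delta\leq1$. There are arbitrarily large $N$, with $\Sigma$ and $\Xi_\bl$ as in Lemma \ref{freq}, such that the following holds. For every $t\in(0,1]$ there are $f\in C_c^\infty(\R^d)$ and points $x_\bl$ with
\begin{gather}
\|f\|_{M^{p,1}}\leq C\delta N^{2d/p},\qquad1\leq p\leq\infty,\label{humpnorm}\\
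\Big|\int_0^t\big\langle F(\zeta_0+e^{is\Delta}f),\,e^{is\Delta}\pi(x_\bl,\Xi_\bl)g\big\rangle\,ds\Big|\geq c\,tN^{-\lambda},\qquad\bl\in\Sigma.\label{humplow}
\end{gather}
The constants $c,C>0$ do not depend on $\delta$, $N$ or $t$.
\end{proposition}

\begin{proof}
Apply Lemma \ref{katz} with $w$ uniform on the unit circle. We obtain a large $k$, and $\zeta,\rho$. Apply Lemma \ref{freq} with this $k$, so that $\Gamma=\Gamma_k(\zeta,\rho)$ satisfies $|\Gamma|\geq N^{-\lambda}$.

Fix $\bl\in\Sigma$ and write $\xi_j=\xi_{j,l_j}+\eta_\bl$. Consider the free solution
\[
U_\bl(s,x)=\zeta+\rho\sum_{j=1}^{2k}e^{i\theta_j}e^{i(\xi_j\cdot x-|\xi_j|^2s)},
\]
with independent uniform phases $\theta_j$. By Lemma \ref{freq}(iii),
\[
\E\big[F(U_\bl(s,x))\,e^{-i\sum\varsigma_j\theta_j}\big]=\Gamma e^{i(\Xi_\bl\cdot x-|\Xi_\bl|^2s)} .
\]
The pairing of this plane wave with $e^{is\Delta}\pi(0,\Xi_\bl)g$ equals $\Gamma\int g$ for all $s$. So we can fix the phases in such a way that
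\begin{equation}\label{planelow}
\Big|\int_0^t\big\langle F(U_\bl),e^{is\Delta}\pi(0,\Xi_\bl)g\big\rangle\,ds\Big|\geq tN^{-\lambda}\int g .
\end{equation}

Take $\chi\in C_c^\infty(B(0,2))$ equal to one on $B(0,1)$, and let $\chi_L=\chi(\cdot/L)$. We choose $L=CN$ so that all the $\xi_j$ and $\Xi_\bl$ have length at most $L/8$. Put
\[
f_\bl=\chi_L\,(U_\bl(0,\cdot)-\zeta_0),\qquad f=\sum_{\bl\in\Sigma}f_\bl(\cdot-x_\bl).
\]
For $0\leq s\leq1$ we have $\|e^{is\Delta}\chi_L-\chi_L\|_\infty\lesssim L^{-2}$. By Galilean invariance, $\zeta_0+e^{is\Delta}f_\bl=U_\bl+O(L^{-2})$ on $B(0,L/2)$. Choose the points $x_\bl$ so far apart that the terms of $f$ have disjoint supports and that, for $0\leq s\leq1$,
\begin{equation}\label{close}
\zeta_0+e^{is\Delta}f=U_\bl(s,\cdot-x_\bl)+O(L^{-1})\quad\text{on }B(x_\bl,L/2).
\end{equation}

Group the terms of $f$ according to the $2kB$ frequencies $\xi_{j,l}$. Since $|\eta_\bl|\leq1$, the function multiplying $e^{i\xi_{j,l}\cdot x}$ has norm $O(\rho(L^d\#\Sigma)^{1/p})$ in $W^{d+1,p}$. The remaining terms, which contain $\zeta-\zeta_0$, obey the same bound with $\delta$ in place of $\rho$. As $k\rho\leq\delta$, (M1) gives \eqref{humpnorm}.

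In particular $e^{is\Delta}f$ is uniformly bounded. By \eqref{packet} and \eqref{close}, the integrals in \eqref{humplow} and \eqref{planelow} differ by $O(t/N)$. This proves \eqref{humplow} for large $N$.
\end{proof}

\section{Proofs of the main results}

We shall use the identity
\begin{equation}\label{mean}
F(u)-F(u')=\int_0^1\big(F_\zeta(u_\vartheta)(u-u')+F_{\bar\zeta}(u_\vartheta)\overline{(u-u')}\big)\,d\vartheta,
\end{equation}
where $u_\vartheta=\vartheta u+(1-\vartheta)u'$.

\subsection{Proof of Theorem \ref{pos}}

\subsubsection{Existence}
The function $u[f,h]$ has initial value $f$. It solves $\cL u=F(u)$ provided that
\[
h=\Phi(f,h):=F(u[f,h])-K(t,0)f+i\int_0^tK(t,s)h(s)\,ds .
\]
The terms containing $K$ define a linear map $X_T\to L^1([0,T];M^{p,1})$ of norm $O(T)$. By \eqref{mean} and Proposition \ref{inter}, there is $\eps>0$ such that, for small $T$, the map $\Phi$ has Lipschitz constant at most $1/4$ on the ball of radius $\eps$ about $(u_0,0)$ in $X_T$.

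Gauge invariance gives $F(0)=0$. So \eqref{mean} with $u'=0$, together with Proposition \ref{inter} for arbitrarily small $\kappa$, shows that $\|\Phi(u_0,0)\|\to0$ as $T\to0$. Fix $T$ with $\|\Phi(u_0,0)\|\leq\eps/4$. If $\|f-u_0\|_{M^{p,1}}\leq\eps/2$, then $\Phi(f,\cdot)$ is a contraction of the ball $\|h\|\leq\eps/2$. Its fixed point is a Lipschitz function of $f$, and so is the solution $u[f,h]\in C([0,T];M^{p,1})$.

\subsubsection{Uniqueness}
Let $u,u'\in C([0,T];M^{p,1})$ be solutions with the same datum, and let $w=u-u'$. Then $|\cL w|\leq C|w|$. If $w\in C([0,T];L^2)$, the linear theory in $L^2$ and Gronwall's inequality give $w=0$. This settles the case $p\leq2$.

Let $p>2$. By \eqref{split} and \eqref{mean}, $\cL w=P_1w+P_2\bar w+h$. Here $P_1,P_2\in C([0,T];M^{\infty,1})$ are polynomials in $u,u'$ and their conjugates, and
\[
|h|\lesssim(|u|+|u'|)^{\sigma+1}\in L^\infty([0,T];L^2).
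\]
Duhamel's formula is then a linear Volterra equation for $w$ in $C([0,T];M^p)$, so $w$ is given by its Neumann series. The propagator and the multiplications by $P_1,P_2$ are also bounded on $L^2\subset M^p$. Hence the series converges in $C([0,T];L^2)$, and again $w=0$. \qed

\subsection{Proof of Theorem \ref{neg}(a)}
Let $\lambda=1/12$. We construct $u_0=\zeta_0+\sum_{n\geq1}f_n$. Each $f_n$ is given by Proposition \ref{hump}, with parameters $\delta_n$, $N_n\geq n$ and $t_n=N_n^{-3\lambda}$. Write $g_\bl(s)=e^{is\Delta}\pi(x_\bl,\Xi_\bl)g$ for the test functions of step $n$.

By \eqref{humpnorm} we can choose $\delta_n$ so that $\|f_n\|_{M^{\infty,1}}\leq2^{-n}/N_m$ for all $m<n$. The earlier functions $f_m$ belong to $C_c^\infty$. So after translating $f_n$ and its points $x_\bl$ by a large vector, we may assume that
\[
\int\Big|e^{is\Delta}\sum_{m<n}f_m\Big|\,|g_\bl(s)|\,dx\leq N_n^{-1},\qquad0\leq s\leq1,\quad\bl\in\Sigma .
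\]

Suppose that $u$ is a Sj\"ostrand solution on $[0,T]$, and let $v=u-e^{it\Delta}u_0$. Take $n$ large and write $N=N_n$, $t=t_n\leq T$. Duhamel's formula reads
\[
\langle v(t),g_\bl(t)\rangle=-i\int_0^t\langle F(u(s)),g_\bl(s)\rangle\,ds .
\]
Replace $u(s)$ by $\zeta_0+e^{is\Delta}f_n$ on the right. By the choices above, \eqref{packet} and Lemma \ref{apriori}, the error is at most $C_ut(N^{-1}+t^{1/2})=o(tN^{-\lambda})$. Hence \eqref{humplow} and (M4) give
\[
N^{d-6\lambda}\lesssim\sum_{\bl\in\Sigma}|\langle v(t),g_\bl(t)\rangle|\lesssim\|e^{-it\Delta}v(t)\|_{M^{\infty,1}}\leq C_u .
\]
This is impossible for large $n$, since $d-6\lambda\geq1/2$. \qed

\subsection{Proof of Theorem \ref{neg}(b)}
Now all the interactions of one step take place in the same ball. Let $\lambda=1/24$ and take $B$ from Lemma \ref{freq}. We use Lemma \ref{katz} with $w=B^{-1/2}\sum_{l=1}^Be^{i\theta_l}$, where the phases are independent and uniform. This variable satisfies \eqref{moments}.

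Choose $f_0\in C_c^\infty$ equal to $\zeta_0$ on $B(0,1)$, and disjoint balls $B(y_n,8r_n)\subset B(0,1)$ for $n\geq1$. Choose $\chi_n\in C_c^\infty(B(y_n,8r_n))$ equal to one on $B(y_n,4r_n)$, and real $\phi_n\in C_c^\infty(B(y_n,2r_n))$ with integral one. We construct $u_0=\sum_{n\geq0}f_n$ inductively. The constants $c_n,C_n>0$ below depend on $n$ and on $f_0,\dots,f_{n-1}$, but not on the integer $k$ selected at step $n$ or on later choices.

\subsubsection{Construction of $f_n$}
For a small $\delta_n$, take $k,\zeta,\rho$ from Lemma \ref{katz}, and then $N=N_n$, $\xi_{j,l}$, $\Sigma$ from Lemma \ref{freq}. Put
\[
U(s,x)=\zeta+\rho B^{-1/2}\sum_{j=1}^{2k}\sum_{l=1}^Be^{i\theta_{j,l}}e^{i(\xi_{j,l}\cdot x-|\xi_{j,l}|^2s)},\qquad f_n=\chi_n\,(U(0,\cdot)-\zeta_0).
\]
Then $\|f_n\|_{M^1}\leq3\sqrt B\,\delta_n\|\chi_n\|_{M^1}$. We fix $\delta_n$ so that this is at most $2^{-n}$, and at most $2^{-n}/N_m$ for $1\leq m<n$. After that, $k$ and hence $N$ can still be taken as large as we wish.

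Let $t=c_n/N$, with $c_n\leq1$ so small that $2t|\xi_{j,l}|\leq r_n$ and $2t|\Xi_\bl|\leq r_n$. Define
\[
\phi_\bl(s,x)=e^{i(\Xi_\bl\cdot x-|\Xi_\bl|^2s)}\phi_n(x-2s\Xi_\bl),\qquad I_\bl=\int_0^t\langle F(U(s)),\phi_\bl(s)\rangle\,ds .
\]
Expanding the product in the definition of $\Gamma_k$ gives $B^{2k}$ equal terms, each with a factor $B^{-k}$. So for independent uniform phases,
\[
\E\big[F(U(s,x))\,e^{-i\sum_j\varsigma_j\theta_{j,l_j}}\big]=B^{-k}\Gamma_k(\zeta,\rho)\,e^{i(\Xi_\bl\cdot x-\omega_\bl s)} .
\]
For $\bl\in\Sigma$ we have $t|\Omega_\bl|\leq1$, and therefore
\[
\E|I_\bl|\geq B^{-k}|\Gamma_k|\,\Big|\int_0^te^{-i\Omega_\bl s}\,ds\Big|\geq\frac t2\,N^{-(d+1)/2-\lambda}.
\]
We sum over $\Sigma$ and fix the phases so that
\begin{equation}\label{main}
\sum_{\bl\in\Sigma}|I_\bl|\geq c_nN^{(d-3)/2-3\lambda}=c_nN^{(d-3)/2-1/8}.
\end{equation}

\subsubsection{Comparison with a solution}
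Suppose that $u$ is a Sj\"ostrand solution on $[0,T]$, let $v=u-e^{it\Delta}u_0$, and let $n$ be so large that $t\leq T$. For $s\leq t$ the functions $\phi_\bl(s)$ are supported in $Q=B(y_n,3r_n)$. We claim that
\begin{equation}\label{approx}
\|u(s)-U(s)\|_{L^2(Q)}\leq C_uC_nN^{-3/4},\qquad0\leq s\leq t .
\end{equation}
Indeed, $\sum_{m<n}f_m$ equals $\zeta_0$ on $Q$, and its free evolution differs from it by at most $C_ns$ in $L^2$. The sum $\sum_{m>n}f_m$ has $L^2$ norm $O(1/N)$. To each term of $f_n$ we apply
\[
\big\|e^{is\Delta}(e^{i\xi\cdot x}\chi_n)-e^{i(\xi\cdot x-|\xi|^2s)}\chi_n(x-2s\xi)\big\|_2\leq s\|\Delta\chi_n\|_2,
\]
noting that $\chi_n(x-2s\xi)=1$ on $Q$. Thus $\|e^{is\Delta}u_0-U(s)\|_{L^2(Q)}\leq C_n/N$, and Lemma \ref{apriori} gives \eqref{approx}.

The function $\phi_\bl'=(i\partial_s+\Delta)\phi_\bl$ has the same form as $\phi_\bl$, with $\Delta\phi_n$ in place of $\phi_n$. Testing the equation for $v$ against $\phi_\bl$, we get
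\[
I_\bl=i\langle v(t),\phi_\bl(t)\rangle+\int_0^t\langle v,\phi_\bl'\rangle\,ds-\int_0^t\langle F(u)-F(U),\phi_\bl\rangle\,ds .
\]
By (M4), the first terms have absolute sum at most $C_uC_n$ over $\Sigma$. For fixed $s$, the Gram matrices of $(\phi_\bl)_{\bl\in\Sigma}$ and $(\phi_\bl')_{\bl\in\Sigma}$ have entries bounded by $C_n(1+|\Xi_\bl-\Xi_{\bl'}|)^{-d-1}$. By Schur's test, both families satisfy Bessel's inequality in $L^2(Q)$ with constant $C_n$. The Cauchy--Schwarz inequality, \eqref{approx} and Lemma \ref{apriori} now give
\[
\sum_{\bl\in\Sigma}|I_\bl|\leq C_uC_n\big(1+(\#\Sigma)^{1/2}\,tN^{-3/4}\big)\leq C_uC_nN^{(d-3)/2-1/4}.
\]
The last step uses $d\geq4$. Comparing with \eqref{main}, we find $N_n^{1/8}\leq C_uC_n$, where $C_u$ does not depend on $n$. The constant $C_n$ is determined before $k$ is selected, so we can require $N_n^{1/8}\geq n(1+C_n)$ in the construction. Letting $n\to\infty$ gives a contradiction. \qed

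\subsection{Proof of Theorem \ref{thmA}}
Necessity follows from Theorem \ref{neg}. Sufficiency is the usual Wiener--L\'evy argument, which we include because $F$ need not be entire.

Let $u_0\in M^{p,1}$ and let $G$ be $F_\zeta$ or $F_{\bar\zeta}$. On the disk $|\zeta|\leq\|u_0\|_\infty+1$ we have $|\partial^\beta G|\leq C\beta!\Lambda^{|\beta|}$ for some $\Lambda$. If $u_1\in C_b^\infty$ is close to $u_0$ in $M^{\infty,1}$, then
\[
\|(\partial^\beta G)(u_1)\|_{W^{d+1,\infty}}\leq C(u_1)\,\beta!\,(2\Lambda)^{|\beta|}.
\]
So the Taylor series of $G(u)$ about $u_1$ converges uniformly in $M^{\infty,1}$ on a ball whose radius does not depend on $u_1$. By density, $G(u)$ is bounded in $M^{\infty,1}$ for $u$ near $u_0$.

Now \eqref{mean} gives $\|F(u)-F(u')\|_{M^{p,1}}\lesssim\|u-u'\|_{M^{p,1}}$ near $u_0$. Since $F(0)=0$ and the segment from $0$ to $u_0$ is compact, also $F(u_0)\in M^{p,1}$. Thus $F$ is a locally Lipschitz map of $M^{p,1}$, and local wellposedness follows from (M3) by Picard iteration. \qed

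\section{Power nonlinearities}

For a homogeneous nonlinearity, the data of Proposition \ref{hump} can be scaled down until they are small in $M^{p,1}$.

\begin{proof}[Proof of Theorem \ref{power}]
Let $q=\alpha+1\geq2$. Since $p>2q$, we can choose $0<\lambda\leq1/12$ so that
\[
\beta:=d(1-2q/p)-3(q+1)\lambda>0 .
\]
The function $F$ is not real-analytic near $\zeta_0=0$. Take $f$ from Proposition \ref{hump}, with $\delta=1$ and $t=N^{-2q\lambda}$, and put
\[
u_0=af,\qquad a=N^{-2d/p-\lambda}.
\]
By \eqref{humpnorm}, $u_0\to0$ in $M^{p,1}$ as $N\to\infty$, and $\|e^{is\Delta}u_0\|_\infty\lesssim a$ for $0\leq s\leq1$.

Suppose that the problem is locally wellposed. For large $N$ these data then have solutions $u$ on a common interval, uniformly bounded in $M^{p,1}$. Let $v=u-e^{is\Delta}u_0$ and $\mu=\sup_{s\leq t}\|v(s)\|_{q,\ul}$. By \eqref{two}, $\mu^q\lesssim t(a^q+\mu^q)$. So $\mu\lesssim t^{1/q}a=N^{-2\lambda}a$, and
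\[
\|F(u(s))-a^qF(e^{is\Delta}f)\|_{1,\ul}\lesssim N^{-2\lambda}a^q,\qquad s\leq t .
\]
Duhamel's formula, \eqref{packet} and \eqref{humplow} now give
\[
|\langle v(t),e^{it\Delta}\pi(x_\bl,\Xi_\bl)g\rangle|\gtrsim ta^qN^{-\lambda},\qquad\bl\in\Sigma .
\]
Summing with (M4), we obtain $\|v(t)\|_{M^{\infty,1}}\gtrsim N^{d-3\lambda}ta^q=N^\beta$. This contradicts the uniform bound.
\end{proof}

\begin{remark}
For $d=3$ and $p<\infty$, neither main argument applies. The loss $N^{3/2}$ in the composition estimate exceeds the gain $N^{-1}$ from Lemma \ref{trans}, while the exponent $(d-3)/2$ in \eqref{main} vanishes. Theorem \ref{power} is all that we prove in this case. We also do not claim that the conditions on $\sigma$ in Theorem \ref{pos} are optimal.
\end{remark}

\end{document}
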